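\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the extension formulas for $1$-jets]{A short proof of the $C^{1,1}$ and $C^{1,\omega}_{\mathrm{conv}}$ extension formulas for $1$-jets in Hilbert and superreflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $1$-jet on a subset of a Hilbert space, a theorem of Azagra, Le Gruyer and Mudarra decides whether it has a convex extension of class $C^{1,\omega}$, and produces one as an explicit convex envelope. We give a short, elementary proof. The average of two affine minorants can be lifted by an amount depending only on the difference of their slopes, and this carries the extension condition from the given set to the whole space. The same argument yields the convex and the general $C^{1,1}$ theorems with optimal constants, as well as the $C^{1,\alpha}_{\mathrm{conv}}$ theorem in superreflexive spaces.
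\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that a value $f(y)$ and a gradient $G(y)$ are prescribed at each point $y$ of a set $E\subset\R^n$. The theorems of Whitney \cite{Whitney} and Glaeser \cite{Glaeser} determine when the $1$-jet $(f,G)$ comes from a function of class $C^{1,\omega}$, with estimates that deteriorate as $n$ grows. For the class $C^{1,1}$, Wells \cite{Wells} and Le Gruyer \cite{LeGruyer} obtained extensions with the least possible Lipschitz constant of the gradient, in any Hilbert space. The corresponding problem for convex functions was solved by Azagra and Mudarra, in \cite{AM17} for $C^{1,\omega}(\R^n)$ and in \cite{AMHilbert} for $C^{1,1}$ functions on Hilbert spaces.

Azagra, Le Gruyer and Mudarra \cite{ALM} then found a formula which works in every Hilbert space $X$. Let $\omega$ be a concave modulus of continuity, let $\varphi(r)=\int_0^r\omega$, and let $\varphi^*$ be the Fenchel conjugate of $\varphi$. Their main theorem says that $(f,G)$ has a convex $C^{1,\omega}$ extension if and only if, for some $M>0$,
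\[
f(x)\geq f(y)+\langle G(y),x-y\rangle+M\varphi^*\Big(\frac{\|G(x)-G(y)\|}{M}\Big)\quad\text{for all } x,y\in E. \tag{$CW^{1,\omega}$}
\]
In that case the convex envelope
\begin{equation}\label{formula}
F=\conv(g),\qquad g(x)=\inf_{y\in E}\{f(y)+\langle G(y),x-y\rangle+M\varphi(\|x-y\|)\},
\end{equation}
is such an extension, and $\|\nabla F(x)-\nabla F(y)\|\leq 4M\omega(2\|x-y\|)$. For $\omega(r)=r$ they obtain the optimal bound $\lip(\nabla F)\leq M$, and from it a formula for Wells's extension. They also treat H\"older moduli in superreflexive spaces. These are Theorems 4.11, 2.4, 3.4 and 5.5 of \cite{ALM}. We will prove all four, with the same formulas and with equal or smaller constants, as Theorems \ref{thmomega}, \ref{thmconvex}, \ref{thmwells} and \ref{thmalpha} below.

Let us recall the existing proofs. In \cite{ALM}, a second-difference estimate for $\varphi(\|\cdot\|)$ is deduced from a uniform convexity theorem \cite{VNC} and the duality between moduli of convexity and smoothness. This estimate is passed to $g$, then to $F$ by means of convex combinations, and is finally converted into differentiability and a bound for $\nabla F$. Deck and Mudarra \cite{DM} improve the constants; they too rely on \cite{VNC} and duality, through \cite{AM21}, and on a regularity theorem for envelopes. The smoothness of $\varphi(\|\cdot\|)$ can also be checked by estimating its gradient, as in \cite{AM20}. A second route, in $\R^n$, goes through the conjugate function. It is due to Taylor, Hendrickx and Glineur \cite{THG} for $C^{1,1}$, where it rests on the duality between smoothness and strong convexity, and to Zoll and Grimmer \cite{ZG} for more general moduli, for which they develop a calculus of inexactly smooth functions. A further formula for $C^{1,1}$ is given in \cite{DHLL}.

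The idea of the present proof is as follows. If two affine functions lie below $g$, then their average can be raised, by an amount depending only on the difference of their slopes, and still lie below $g$. Take the two functions to support $F$ at $x$ and at $y$. The raised average cannot exceed $F$ at $x$, and \emph{this inequality is the extension condition itself}, now for arbitrary points $x,y\in X$. Adding it to the same inequality with $x$ and $y$ interchanged gives the differentiability of $F$ and the modulus of continuity of $\nabla F$ at once. No regularity theorem for envelopes, second-difference criterion or duality theorem is used. From convex analysis we need only the following textbook consequence of the Hahn--Banach theorem (see \cite[Section 4.1]{BV}):
\begin{equation}\label{support}
\begin{gathered}
\text{a convex function $F:X\to\R$ which is locally bounded above is continuous, and}\\
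\text{for each $x\in X$ there is a continuous affine function $a\leq F$ with $a(x)=F(x)$.}
\end{gathered}
\end{equation}
The only property of Hilbert space that enters is the parallelogram law, in weighted form for the optimal constants.

Several ingredients have earlier sources. The formulas and the reduction of Theorem \ref{thmwells} to Theorem \ref{thmconvex} come from \cite{ALM}, and Proposition \ref{propnec} is essentially in \cite{ALM,DM}. Comparing translates is a familiar device in the study of envelopes \cite{KK,ALM,AM21}. Read in the dual space, Lemma \ref{lift} says that $g^*$ is uniformly convex, and its proof is the elementary half of the classical duality in \cite[Section 3.5]{Zalinescu}; in this respect the closest earlier works are \cite{THG,ZG}. Lemma \ref{clarkson} adapts the usual proof of Clarkson's inequalities \cite{Clarkson}. Our contribution is the observation that these two short computations suffice for all four theorems.

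\section{Convex extensions of $1$-jets by lifting affine minorants}

In this section $X\neq\{0\}$ is a real Banach space, $E\subset X$ is nonempty, and $f:E\to\R$, $G:E\to X^*$ is a $1$-jet. Affine functions are understood to be continuous, and $Da\in X^*$ is the linear part of $a$. A \emph{modulus} is a concave nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, not identically zero, with $\omega(0)=\omega(0^+)=0$. We always write $\varphi(r)=\int_0^r\omega$.

For $\psi:[0,\infty)\to[0,\infty)$ let $\psi^*(s)=\sup_{r\geq0}\{rs-\psi(r)\}$, possibly $+\infty$. Maximizing first over each sphere, we have
\begin{equation}\label{conj}
\sup_{h\in X}\{p(h)-\psi(\|h\|)\}=\psi^*(\|p\|_*),\qquad p\in X^*.
\end{equation}

\begin{definition}
The jet $(f,G)$ satisfies $(CW_\psi)$ on $E$ if
\[
f(x)\geq f(y)+G(y)(x-y)+\psi^*(\|G(x)-G(y)\|_*)\quad\text{for all } x,y\in E.
\]
\end{definition}

Since $(M\varphi)^*(s)=M\varphi^*(s/M)$, the choice $\psi=M\varphi$ gives $(CW^{1,\omega})$ with constant $M$. Fix a continuous $\psi$ with $\psi(0)=0$, and put
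\[
\ell_y(x)=f(y)+G(y)(x-y),\qquad P_y(x)=\ell_y(x)+\psi(\|x-y\|),\qquad g=\inf_{y\in E}P_y.
\]
We denote by $\conv(g)$ the supremum of all convex functions below $g$. It will turn out to be continuous, so it makes no difference if these functions are required to be lower semicontinuous, as in \cite{ALM}. We begin with the necessity of the condition.

\begin{proposition}\label{propnec}
$(i)$ Condition $(CW_\psi)$ holds on $E$ if and only if $\ell_z\leq g$ for every $z\in E$.

$(ii)$ Let $\psi=M\varphi$. If $(f,G)$ has a differentiable convex extension $H$ with $\|DH(x)-DH(y)\|_*\leq M\omega(\|x-y\|)$ on $X$, then $(CW_\psi)$ holds on $E$, and $H\leq\conv(g)$.
\end{proposition}

\begin{proof}
$(i)$ By \eqref{conj}, $\sup_h(\ell_z-P_y)(y+h)=\ell_z(y)-f(y)+\psi^*(\|G(z)-G(y)\|_*)$ for $y,z\in E$.

$(ii)$ Convexity gives $\ell_z\leq H$, and integrating $DH$ along segments from $y$ gives $H\leq P_y$. So $\ell_z\leq H\leq g$, and both assertions follow.
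\end{proof}

All the extension results will be instances of the next theorem. The reader may take $t=1$; other values are needed only for the optimal constants of Section \ref{sec11}.

\begin{theorem}\label{thmgeneral}
Let $t>0$ and $\sigma:[0,\infty)\to[0,\infty)$ be such that $\lim_{r\to0^+}\sigma(r)/r=0$ and
\begin{equation}\label{kernel}
\psi(\|x-th\|)+t\,\psi(\|x+h\|)\leq(1+t)\,\psi(\|x\|)+t\,\sigma(\|h\|)\quad\text{for all } x,h\in X.
\end{equation}
If $(f,G)$ satisfies $(CW_\psi)$ on $E$, then $F=\conv(g)$ is a Fr\'echet differentiable convex function with $(F,DF)=(f,G)$ on $E$. Moreover, $(F,DF)$ satisfies $(CW_\sigma)$ on $X$, and
\begin{equation}\label{modulus}
\|DF(x)-DF(y)\|_*\leq\frac{2\sigma(\|x-y\|)}{\|x-y\|}\quad\text{for all } x\neq y.
\end{equation}
\end{theorem}

\begin{lemma}[Lifting]\label{lift}
Assume \eqref{kernel}. If $a,b$ are affine and $a,b\leq g$, then
\[
a+tb+t\,\sigma^*(\|Da-Db\|_*)\leq(1+t)\,g.
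\]
\end{lemma}

\begin{proof}
For $x,h\in X$ and $y\in E$, inequality \eqref{kernel} at the point $x-y$ gives
\begin{align*}
a(x)+tb(x)+t(Db-Da)(h)&=a(x-th)+tb(x+h)\\
&\leq P_y(x-th)+tP_y(x+h)\leq(1+t)P_y(x)+t\sigma(\|h\|).
\end{align*}
Subtract $t\sigma(\|h\|)$, and take the supremum over $h$ and the infimum over $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
By Proposition \ref{propnec}$(i)$ we have $\ell_z\leq F\leq P_z$ for every $z\in E$. Hence $F$ is finite and locally bounded above, and $F=f$ on $E$. Using \eqref{support}, choose for each $x\in X$ an affine function $a_x\leq F$ with $a_x(x)=F(x)$, taking $a_x=\ell_x$ when $x\in E$. Write $p_x=Da_x$, so that $p_x=G(x)$ on $E$.

Let $x,y\in X$, $r=\|x-y\|$ and $s=\|p_x-p_y\|_*$. By Lemma \ref{lift}, the affine function $(a_x+ta_y+t\sigma^*(s))/(1+t)$ lies below $g$, and therefore below $F$. At the point $x$, where $a_x(x)=F(x)$, this reads
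\begin{equation}\label{key}
F(x)-a_y(x)\geq\sigma^*(s).
\end{equation}
Adding the same inequality with $x$ and $y$ interchanged, we get
\begin{equation}\label{sum}
2\sigma^*(s)\leq\big(F(x)-a_y(x)\big)+\big(F(y)-a_x(y)\big)=(p_x-p_y)(x-y)\leq rs.
\end{equation}
As $\sigma^*(s)\geq rs-\sigma(r)$, it follows that $rs\leq2\sigma(r)$. Both brackets in \eqref{sum} are nonnegative, so
\[
0\leq F(x)-a_y(x)\leq 2\sigma(\|x-y\|)=o(\|x-y\|)\quad\text{as } x\to y.
\]
Thus $F$ is Fr\'echet differentiable, with $DF(y)=p_y$. Now \eqref{key} is $(CW_\sigma)$ on $X$, and $rs\leq2\sigma(r)$ is \eqref{modulus}.
\end{proof}

\section{Optimal $C^{1,1}$ extensions of convex and general $1$-jets in Hilbert spaces}\label{sec11}

In this section and the next, $X$ is a Hilbert space, identified with its dual. For $\psi(r)=\frac M2r^2$ we have $\psi^*(s)=\frac1{2M}s^2$. The resulting condition is called $(CW^{1,1})$ with constant $M$, and
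\begin{equation}\label{gquad}
g(x)=\inf_{y\in E}\{f(y)+\langle G(y),x-y\rangle+\tfrac M2\|x-y\|^2\}.
\end{equation}

\begin{theorem}\label{thmconvex}
Let $M>0$. A jet $(f,G)$ on $E$ has a convex extension with $M$-Lipschitz gradient if and only if it satisfies $(CW^{1,1})$ with constant $M$. In that case $F=\conv(g)$, with $g$ as in \eqref{gquad}, is the largest such extension, and $(F,\nabla F)$ satisfies $(CW^{1,1})$ with constant $M$ on $X$.
\end{theorem}

\begin{proof}
Necessity and maximality are Proposition \ref{propnec}$(ii)$. The identity
\[
\|x-th\|^2+t\|x+h\|^2=(1+t)\|x\|^2+t(1+t)\|h\|^2
\]
gives \eqref{kernel} with $\sigma=(1+t)\psi$, for every $t>0$. By Theorem \ref{thmgeneral}, $F$ extends the jet, $(F,\nabla F)$ satisfies $(CW^{1,1})$ on $X$ with constant $(1+t)M$, and $\lip(\nabla F)\leq(1+t)M$. Since $F$ does not depend on $t$, we may let $t\to0$.
\end{proof}

For jets that need not be convex, the relevant condition is that of Wells:
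\[
f(y)\leq f(x)+\tfrac12\langle G(x)+G(y),y-x\rangle+\tfrac M4\|x-y\|^2-\tfrac1{4M}\|G(x)-G(y)\|^2,\quad x,y\in E. \tag{$W^{1,1}$}
\]

\begin{theorem}\label{thmwells}
Let $M>0$ and $q=\frac M2\|\cdot\|^2$. A jet $(f,G)$ on $E$ has an extension with $M$-Lipschitz gradient if and only if it satisfies $(W^{1,1})$ with constant $M$. In that case $F=\conv(g+q)-q$, with $g$ as in \eqref{gquad}, is the largest such extension.
\end{theorem}

\begin{proof}
As in \cite{ALM}, consider $(\tilde f,\tilde G)=(f+q,G+\nabla q)$. Its tangent functions are $\tilde\ell_y=\ell_y+q-\frac M2\|\cdot-y\|^2$. For $x,y\in E$, $u=x-y$ and $v=G(x)-G(y)$, we have $\tilde G(x)-\tilde G(y)=v+Mu$ and
\[
\tilde f(x)-\tilde\ell_y(x)-\tfrac1{4M}\|v+Mu\|^2
=f(x)-f(y)-\tfrac12\langle G(x)+G(y),u\rangle+\tfrac M4\|u\|^2-\tfrac1{4M}\|v\|^2.
\]
So, on any set, $(W^{1,1})$ with constant $M$ for $(f,G)$ is the same as $(CW^{1,1})$ with constant $2M$ for $(\tilde f,\tilde G)$. Also $\inf_y\{\tilde\ell_y+M\|\cdot-y\|^2\}=g+q$.

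If $(W^{1,1})$ holds on $E$, Theorem \ref{thmconvex} shows that $F+q$ extends $(\tilde f,\tilde G)$ and satisfies $(CW^{1,1})$ with constant $2M$ on $X$. Hence $F$ extends $(f,G)$ and satisfies $(W^{1,1})$ with constant $M$ on $X$. Adding this inequality for $(x,y)$ and for $(y,x)$ gives $\lip(\nabla F)\leq M$.

Conversely, let $H$ be an extension with $\lip(\nabla H)\leq M$. The gradient of $H+q$ is monotone and $2M$-Lipschitz, so Theorem \ref{thmconvex} applies to the convex extension $H+q$ of $(\tilde f,\tilde G)$. It yields $(W^{1,1})$ on $E$ and $H+q\leq F+q$.
\end{proof}

\section{$C^{1,\omega}$ convex extensions of $1$-jets in Hilbert spaces}

Let $\omega$ be any modulus. It need not be strictly increasing or unbounded.

\begin{lemma}\label{clarkson}
For all $x,h\in X$ we have $\varphi(\|x-h\|)+\varphi(\|x+h\|)\leq2\varphi(\|x\|)+2\varphi(\|h\|)$.
\end{lemma}

\begin{proof}
The function $\Phi(s)=\varphi(\sqrt s)$ has derivative $\omega(\sqrt s)/(2\sqrt s)$, which is nonincreasing because $\omega$ is concave and $\omega(0)=0$. So $\Phi$ is concave and, as $\Phi(0)=0$, subadditive. By the parallelogram law,
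\[
\Phi(\|x-h\|^2)+\Phi(\|x+h\|^2)\leq2\Phi(\|x\|^2+\|h\|^2)\leq2\Phi(\|x\|^2)+2\Phi(\|h\|^2).\qedhere
\]
\end{proof}

\begin{theorem}\label{thmomega}
A jet $(f,G)$ on $E$ has a convex extension of class $C^{1,\omega}(X)$ if and only if it satisfies $(CW^{1,\omega})$ for some $M>0$. In that case \eqref{formula} defines such an extension, $(F,\nabla F)$ satisfies $(CW^{1,\omega})$ with constant $2M$ on $X$, and
\[
\|\nabla F(x)-\nabla F(y)\|\leq4M\omega(\|x-y\|)\quad\text{for all } x,y\in X.
\]
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{propnec}$(ii)$. By Lemma \ref{clarkson}, Theorem \ref{thmgeneral} applies with $\psi=M\varphi$, $t=1$ and $\sigma=2M\varphi$, and we have $2\sigma(r)/r\leq4M\omega(r)$.
\end{proof}

\section{$C^{1,\alpha}$ convex extensions of $1$-jets in superreflexive spaces}

By Pisier's theorem \cite{Pisier}, every superreflexive Banach space has an equivalent norm such that, for some $\alpha\in(0,1]$ and $C\geq2$,
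\begin{equation}\label{pisier}
\|x-h\|^{1+\alpha}+\|x+h\|^{1+\alpha}\leq2\|x\|^{1+\alpha}+C\|h\|^{1+\alpha}\quad\text{for all } x,h\in X.
\end{equation}
For $\psi(r)=\frac M{1+\alpha}r^{1+\alpha}$ we have $\psi^*(s)=\frac{\alpha}{(1+\alpha)M^{1/\alpha}}s^{1+1/\alpha}$, and $(CW_\psi)$ is the condition $(CW^{1,\alpha})$ with constant $M$ of \cite{ALM}.

\begin{theorem}\label{thmalpha}
Let $X$ be a Banach space satisfying \eqref{pisier}. A jet $(f,G)$ on $E$ has a convex extension of class $C^{1,\alpha}(X)$ if and only if it satisfies $(CW^{1,\alpha})$ for some $M>0$. In that case
\[
F=\conv(g),\qquad g(x)=\inf_{y\in E}\{f(y)+G(y)(x-y)+\tfrac M{1+\alpha}\|x-y\|^{1+\alpha}\},
\]
is such an extension, and $\|DF(x)-DF(y)\|_*\leq\frac{2C}{1+\alpha}M\|x-y\|^\alpha$ for all $x,y\in X$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{propnec}$(ii)$ with $\omega(r)=r^\alpha$, and Theorem \ref{thmgeneral} with $t=1$ and $\sigma=C\psi$.
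\end{proof}

The corresponding constant in \cite[Theorem 5.5]{ALM} is $\frac{2^{1+\alpha}C}{1+\alpha}M$.

\section{Final comments}

Two refinements due to Deck and Mudarra \cite{DM} can be read off from the same proof.

The first concerns the constant in Theorem \ref{thmomega}. Inserting $\sigma^*(s)\geq2rs-\sigma(2r)$ in \eqref{sum} gives $3rs\leq2\sigma(2r)=4M\varphi(2r)$. Since $\omega$ is concave, $\varphi(2r)\leq2r\omega(r)$. Therefore $4M$ may be replaced by $\frac83M$.

The second concerns jets with $L=\sup_E\|G\|_*<\infty$. Let $F_L$ be the supremum of the convex $L$-Lipschitz functions below $g$. Then $\ell_z\leq F_L\leq P_z$, and the affine functions supporting $F_L$ are $L$-Lipschitz. So are their lifted averages, which consequently lie below $F_L$. The proof of Theorem \ref{thmgeneral} thus applies to $F_L$ without change, and gives an extension with the same estimates and with $\lip(F_L)=L$.

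Lemma \ref{clarkson} does not give the finer constants obtained in \cite{DM,ZG} for H\"older moduli in the Euclidean setting. Nor do we address the $C^{1,\omega}$ extension of nonconvex jets for nonlinear $\omega$, for which see \cite{AM21}.

\end{document}
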